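\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\les}{\lesssim}
\newcommand{\nab}{\nabla}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\chih}{\hat\chi}
\newcommand{\chib}{\underline\chi}
\newcommand{\chibh}{\hat{\underline\chi}}
\newcommand{\bb}{\underline\beta}
\newcommand{\thb}{\underline\theta}
\newcommand{\Bb}{\underline B}
\newcommand{\cga}{\mathring\gamma}
\newcommand{\Bes}{B^0_{2,1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
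\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title[Null hypersurfaces with large flux]{Causal geometry of vacuum spacetimes with large curvature flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klainerman and Rodnianski bounded the expansion of a null hypersurface in a vacuum spacetime when its total $L^2$ curvature flux is small. We show that only the flux of the component $\beta$ has to be small. The other components may be as large as $\exp(c\|\beta\|_{L^2}^{-2})$, and examples show that this threshold is optimal up to the value of $c$. The estimates hold for hypersurfaces of any length, finite or infinite. A second version uses neither the component $\bb$ nor Besov regularity of the initial expansion. In particular the flux of $\alpha$ need not be small, but it cannot be left out. This answers a question of Alexakis and Shao.
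\end{abstract}
\maketitle

\section{Introduction}
Let $(\mathbf M,\mathbf g)$ be a smooth four dimensional Lorentzian manifold which solves the Einstein vacuum equations
\begin{equation}
\mathbf{Ric}(\mathbf g)=0.
\end{equation}
The low regularity theory of these equations, including the bounded $L^2$ curvature theorem \cite{KRS}, depends on keeping null hypersurfaces free of caustics when the curvature is only controlled in $L^2$. This paper asks which parts of the curvature have to be small for that purpose.

Let $S_0$ be a spacelike sphere, close to the unit sphere in a sense measured by a quantity $\II_0$. Let $\HH$ be the outgoing null hypersurface of $S_0$, with geodesic generator $L$ and affine parameter $s$, and put $r=1+s$. For the moment take $0\le s\le1$. The null second fundamental form $\chi$ and its traceless part $\chih$ satisfy the Raychaudhuri equation
\begin{equation}\label{ray}
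L(\tr\chi)+\tfrac12(\tr\chi)^2=-|\chih|^2 .
\end{equation}
To exclude caustics one must therefore bound $\int|\chih|^2ds$ on every generator. The information at hand is the curvature flux, that is, the norms in $L^2(\HH)$ of the five null components $\alpha,\beta,\rho,\sigma,\bb$.

Klainerman and Rodnianski \cite{KR1} proved that if the data and the flux $\RR_0$ are small, then
\begin{equation}\label{KR}
\|\tr\chi-2/r\|_{L^\infty(\HH)}\les\II_0+\RR_0 .
\end{equation}
Their proof uses the geometric Littlewood--Paley theory and the sharp trace theorems of \cite{KR2}, \cite{KR3}. The result was extended to cones with a vertex by Wang \cite{W}, and to other foliations by Parlongue \cite{P} and Czimek--Graf \cite{CG}, among others. Shao \cite{S} simplified the analytic tools. Alexakis and Shao \cite{AS} used them to treat infinite cones close to those of Schwarzschild. All these arguments are perturbative in each of the five components of the suitably scaled flux.

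Luk and Rodnianski \cite{LR1} showed that no bound on $\alpha$ is needed when several angular derivatives are under control. This led Alexakis and Shao \cite[\S1.1]{AS} to ask whether the assumption on $\alpha$ can also be dropped at the level of the flux. They remarked that the smallness of $\alpha$ seemed to be necessary. We find that smallness is not necessary, but that a bound is, and we determine how large that bound may be.

\medskip
\noindent{\bf Main Theorem.} {\em (First version) Let $\BB_0=\|\beta\|_{L^2(\HH)}$, and let $\RR_0$ bound the total flux and the transversal data on $S_0$. Then
\begin{equation}\label{first}
\Big\|\tr\chi-\frac2r\Big\|_{L^\infty(\HH)}\les\II_0+\BB_0^2\log\Big(2+\frac{\II_0+\RR_0}{\BB_0}\Big),
\end{equation}
provided that the right hand side is sufficiently small. The logarithm cannot be replaced by any function of slower growth, even when $\alpha$ is the only large component.}
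\medskip

The precise statements are in section 3. They hold for $\HH$ of any length, and so apply to the infinite cones of \cite{AS}. We also prove a version in which $\rho,\sigma$ are replaced by the Gauss curvature of the leaves and the curl of the torsion. That version involves neither $\bb$ nor the transversal data, and it does not require $\nab\tr\chi$ to lie in a Besov space on $S_0$.

We borrow several ideas. The use of the Bianchi identities to gain a trace estimate on the generators comes from \cite{KR1}. The use of parallel frames, whose connection is better than the Christoffel symbols, comes from \cite{S}. The rescaling of a long cone to a cylinder comes from \cite{AS}. The logarithm enters as in the inequality of Brezis and Gallouet \cite{BG}. One of the examples uses the approximation of null dust by high frequency waves, due to Burnett \cite{Bu} and, for characteristic data, to Luk and Rodnianski \cite{LR2}. The new ingredients are a dyadic decomposition along the generators and an estimate for a primitive of $\alpha$ in place of $\chih$.

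Section 2 lists the structure equations. Section 3 explains the argument and states the theorems. Section 4 proves the product and interpolation estimates, all on the round cylinder. Section 5 sets up the bootstrap argument and section 6 closes it. Section 7 constructs the examples.

\section{Null hypersurfaces}
\subsection{Structure equations of the geodesic foliation}
We identify $S_0$ with $S=\mathbb S^2$ and assume that $(s,x)\mapsto\exp_x(sL)$ is a smooth immersion on $[0,\ell]\times S$. Its image $\HH$ may lie in the boundary of $\mathbf M$. Tensors tangent to the leaves $S_s$ are regarded as $s$-dependent tensors on $S$. The induced metric is $\gamma$, with connection $\nab$ and Gauss curvature $K$. The conjugate null normal $\underline L$ satisfies $\mathbf g(L,\underline L)=-2$, and
\[
\chi_{ab}=\mathbf g(D_aL,e_b),\qquad \chib_{ab}=\mathbf g(D_a\underline L,e_b),\qquad \ze_a=\tfrac12\mathbf g(D_aL,\underline L).
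\]
The curvature components, the projected derivative $\nab_L$ and the Hodge dual $\star$ are as in \cite[\S2]{KR1}. The following equations can be found there and in \cite{CK}:
\begin{gather}
\partial_s\gamma=2\chi,\qquad \nab_L\chi=-\chi^2-\alpha,\qquad \nab_L\ze=-2\chi\cdot\ze-\beta,\label{s1}\\
\div\chi-\nab\tr\chi=-\beta-\chi\cdot\ze+\tr\chi\,\ze=\partial_s\ze+\tr\chi\,\ze,\label{s2}\\
\nab_L\beta+2\tr\chi\,\beta=\div\alpha+\alpha\cdot\ze .\label{s3}
\end{gather}
Here $\alpha$ is symmetric and traceless. Put
\begin{gather*}
\check\rho=\rho-\tfrac12\chih\cdot\chibh,\qquad \check\sigma=\sigma-\tfrac12\chih\wedge\chibh,\qquad \mu=-\div\ze-\check\rho,\\
\Pi=\nab\widehat\otimes\ze+\tfrac12\tr\chib\,\chih-\ze\widehat\otimes\ze .
\end{gather*}
The equations which involve the transversal direction are
\begin{gather}
K=-\check\rho-\tfrac14\tr\chi\tr\chib,\qquad \curl\ze=\check\sigma,\label{s4}\\
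\begin{gathered}
L\tr\chib+\tfrac12\tr\chi\tr\chib=-2\div\ze+2|\ze|^2+2\check\rho,\\
\nab_L\chibh+\tfrac12\tr\chi\,\chibh=-\Pi,
\end{gathered}\label{s5}\\
\div\chib-\nab\tr\chib=\bb+\chib\cdot\ze-\tr\chib\,\ze,\label{s6}\\
\begin{gathered}
L\check\rho+\tfrac32\tr\chi\,\check\rho=\div\beta-\ze\cdot\beta+\tfrac12\chih\cdot\Pi,\\
L\check\sigma+\tfrac32\tr\chi\,\check\sigma=-\curl\beta+\ze\wedge\beta+\tfrac12\chih\wedge\Pi,
\end{gathered}\label{s7}\\
\nab_L\bb+\tr\chi\,\bb=-\nab\rho+\star\nab\sigma+2\chibh\cdot\beta+3(\rho\,\ze-\sigma\star\!\ze).\label{s8}
\end{gather}
By \eqref{s1}, $\partial_s(\sqrt{\det\gamma}\,\div\ze)=-\sqrt{\det\gamma}\,\div(\frac12\tr\chi\,\ze+3\chih\cdot\ze+\beta)$. Together with \eqref{s7} this gives
\begin{equation}\label{s9}
L\mu+\tfrac32\tr\chi\,\mu=\tfrac12\ze\cdot\nab\tr\chi+3\div(\chih\cdot\ze)+\ze\cdot\beta-\tfrac12\chih\cdot\Pi .
\end{equation}

\subsection{Renormalized equations}
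For $0<\ell<\infty$ set
\[
\ka=\frac{\ell}{1+\ell},\qquad t=\frac1\ka\Big(1-\frac1r\Big)\in[0,1],\qquad b=\ka r=\frac{\ka}{1-\ka t}.
\]
Thus $\partial_t=\ka r^2\partial_s$ and $\partial_tr=br$. Regard $\chi,\chib,\alpha$ as endomorphisms and $\ze,\beta,\bb$ as 1-forms, and define
\[
g=r^{-2}\gamma,\qquad \theta=\ka r^2(\chi-r^{-1}I),\qquad A=\ka^2r^4\alpha,\qquad B=\ka r^2\beta .
\]
For renormalized quantities, contractions and the operators $\div$, $\curl$ refer to $g$. Its Gauss curvature is $K_g=r^2K$. We have $\partial_tg=2g\theta$, so the derivative $\nab_tY=\partial_tY+\theta Y$, extended to all tensors, preserves $g$. Equations \eqref{s1}--\eqref{s3} become
\begin{gather}
\nab_t\theta=-\theta^2-A,\qquad \partial_t\tr\theta=-|\theta|^2,\label{r1}\\
\partial_t\ze+b\ze=-\theta\cdot\ze-B,\label{r2}\\
\CC:=\div\theta-\nab\tr\theta=-B-\theta\cdot\ze+(b+\tr\theta)\ze=\partial_t\ze+(2b+\tr\theta)\ze,\label{r3}\\
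\nab_tB+(b+2\tr\theta)B=\div A+A\cdot\ze .\label{r4}
\end{gather}
For the other quantities put
\begin{gather*}
Z=r\ze,\qquad \thb=\ka^{-1}(r\chib+I),\qquad m=r^3\mu,\qquad \Bb=\ka^{-1}r\bb,\\
R=(R_1,R_2)=r^3(\rho,\sigma),\qquad \check R=r^3(\check\rho,\check\sigma).
\end{gather*}
Let $V$ stand for any combination of contractions of
\[
\nab Z,\qquad \ze\otimes Z,\qquad \theta\otimes(\thb-\ka^{-1}I).
\]
Omitting numerical coefficients on the right, \eqref{s4}, \eqref{s5} and \eqref{s7}--\eqref{s9} read
\begin{gather}
\check R=R+\hat\theta\cdot\thb,\qquad (\div Z,\curl Z)=m+\check R,\label{e1}\\
K_g-1=\ka\tr\thb+r^{-1}(\check R+V),\label{e2}\\
\nab_t\thb=V+R,\qquad \partial_tm=\theta\cdot(m+V)+Z\cdot(\nab\theta+B),\label{e3}\\
\partial_t\check R=(\div,\curl)(rB)+\ze\cdot rB+\tr\theta\,\check R+\theta\cdot V,\label{e4}\\
-dR_1+\star dR_2=\partial_t\Bb+\theta\cdot\Bb+\hat\thb\cdot B+\ze\cdot R .\label{e5}
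\end{gather}
Take $L^2$ norms with respect to $g$ and $dt$ on the left, and with respect to $\gamma$ and $ds$ on the right. Then
\begin{equation}\label{conv}
\begin{aligned}
\|A\|&=\ka^{3/2}\|r^2\alpha\|,& \|r^pB\|&=\ka^{1/2}\|r^{p+1}\beta\|,\\
\|R\|&=\ka^{-1/2}\|r(\rho,\sigma)\|,& \|\Bb\|&=\ka^{-3/2}\|\bb\|,\\
\|K_g-1\|&=\ka^{-1/2}\|K-r^{-2}\|,\qquad& \|\curl\ze\|&=\ka^{-1/2}\|\check\sigma\|.
\end{aligned}
\end{equation}

\section{Motivation and precise form of the Main Theorem}
\subsection{Discussion}
To first order,
\[
\div\chih=-\beta+\tfrac12\nab\tr\chi,\qquad \nab_L\beta=\div\alpha,\qquad L(\rho,-\sigma)=(\div\beta,\curl\beta).
\]
Let $c_{jk}$ be the $L^2$ norm of the part of $\beta$ with frequency $2^j$ along the generators and $2^k$ along the leaves. By Bernstein's inequality, $\beta$ contributes at most $\sum_j(\sum_kc_{jk})^2$ to $\int|\chih|^2ds$. The flux of $\beta$ only gives $c_{jk}\in\ell^2$. But the flux of $\alpha$ makes $c_{jk}$ decay geometrically for $k<j$, and that of $\rho,\sigma$ does the same for $k>j$. So only about $\log(\RR_0/\BB_0)$ values of $k$ matter for each $j$. This suggests \eqref{first}, and it suggests using the $\ell^2_j\ell^1_k$ norm in the nonlinear problem.

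The term $\nab\tr\chi$ is the source of the Besov assumptions of \cite{KR1}. We avoid it by estimating a primitive $W$ of $-\alpha$. Its divergence is given by the Bianchi identity, which does not contain $\nab\tr\chi$. The difference $\chi-W$ solves an ordinary differential equation with no curvature term.

\subsection{Statement of the results}
Let $\cga$ be the unit round metric. Norms on $S_0$ are taken with respect to $\cga$. Put
\begin{align*}
I_0&=\|\gamma-\cga\|_{L^\infty\cap H^1}+\|K-1\|_{H^{-3/4}}+\|\ze\|_{H^{1/4}}+\|\tr\chi-2\|_{L^\infty\cap H^1},\\
\II_0&=I_0+\|\nab\tr\chi\|_{\Bes},\\
\II_*&=I_0+\inf_G\Big(\|G\|_{L^\infty\cap H^1}+\|\nab\tr\chi-2\div G\|_{\Bes}\Big)\le\II_0,
\end{align*}
where all quantities are evaluated on $S_0$ and $G$ ranges over smooth symmetric traceless tensors. With $\|\cdot\|$ the norm of $L^2(\HH)$, put $\BB_0=\|r\beta\|$ and
\begin{align*}
\RR_0&=\|r^2\alpha\|+\|r^2\beta\|+\|r\rho\|+\|r\sigma\|+\|\bb\|+\|\mu\|_{\Bes(S_0)}+\|\chib+\gamma\|_{\Bes(S_0)},\\
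\RR_*&=\|r^2\alpha\|+\|r\beta\|+\|K-r^{-2}\|+\|\check\sigma\|.
\end{align*}
The weights in $\RR_0$ are those of \cite{AS}. The pair $K,\check\sigma$ is used as a substitute for $\rho,\sigma$ in \cite{Lu2}. Finally let
\[
\LL_0=\BB_0\log^{1/2}\Big(2+\frac{\II_0+\RR_0}{\ka\BB_0}\Big),
\]
and define $\LL_*$ in the same way from $\II_*,\RR_*$. Both are zero if $\BB_0=0$. If $\ell=\infty$ we set $\ka=1$.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $0<\ell\le\infty$, $\RR_0<\infty$ and $\II_0+\ka^{1/2}\LL_0\le\epsilon_0$. Then, with absolute implicit constants,
\begin{align}
\|r^2(\tr\chi-2/r)\|_{L^\infty(\HH)}&\les\II_0+\LL_0^2,\label{m1}\\
\|r\chih\|_{L^\infty_xL^2_s}+\|r\nab\chi\|_{L^2(\HH)}&\les\II_0+\LL_0,\label{m2}\\
\|r^{-2}\gamma-\cga\|_{L^\infty(\HH)}&\les\II_0+\ka^{1/2}\LL_0 .\label{m3}
\end{align}
If $\ell\ge\frac12$, then also
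\begin{multline}\label{m4}
\|r\ze\|_{L^\infty_xL^2_s}+\|r\nab\ze\|_{L^2(\HH)}+\|r^3\mu\|_{L^2_xL^\infty_s}+\|r\chib+\gamma\|_{L^2_xL^\infty_s}\\
\les(\II_0+\RR_0)\log^{1/2}(2+\RR_0).
\end{multline}
\end{theorem}

In the mixed norms, the norm in $s$ is taken first, along each generator. Tensors are measured with $\gamma$, except in \eqref{m3}, where $\cga$ is used.

\begin{theorem}\label{thm:int}
If $\RR_*<\infty$ and $\II_*+\ka^{1/2}\LL_*\le\epsilon_0$, then \eqref{m1}--\eqref{m3} hold with $\II_*,\LL_*$ in place of $\II_0,\LL_0$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\lambda>0$. There is a constant $C$ such that, for each large $n$, there are null hypersurfaces of length $\ell=1$ in smooth vacuum spacetimes with
\begin{equation}\label{sharp}
\II_0+\BB_0\le Cn^{-1/2},\qquad \RR_0+\RR_*\le e^{Cn},\qquad \min_{S_1}\tr\chi\le-\lambda,
\end{equation}
of each of the following two kinds.
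\begin{enumerate}
\item[(a)] Every term of $\RR_0$ and $\RR_*$ other than $\|r^2\alpha\|$ is at most $Cn^{-1/2}$.
\item[(b)] $\|r^2\alpha\|\le Cn^{-1/2}$.
\end{enumerate}
There are also examples of kind {\rm(a)} with $\ell=\infty$. For these the last inequality of \eqref{sharp} is replaced by $\min_{S_1}(\tr\chi-2/r)\le-c$, with $c>0$ independent of $n$.
\end{theorem}

In these examples $\LL_0$ and $\LL_*$ stay bounded. They would tend to zero if $\log$ were replaced by a function which is $o(\log)$. So both theorems would then be false.

\begin{remark}
By \eqref{m3}, no focal point can form as long as the hypothesis holds. For $\ell\ge\frac12$ we have $\LL_0\les\II_0+\RR_0$, so for small flux \eqref{m1} gives \eqref{KR}, with the flux entering quadratically. (In \cite{KR1}, $r$ is the area radius. By \eqref{m1} it differs from $1+s$ by a factor $1+O(\II_0+\ka\LL_0^2)$.) The standard Schwarzschild cones have $\II_0=\BB_0=0$ and $\RR_0<\infty$, so their perturbations are covered. Because of the factor $\ka$, $\BB_0$ may also be large if $\ell$ is small.
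\end{remark}

\begin{remark}
The norms of $K-1$ and $\ze$ in $I_0$ are not among the data of \cite{KR1}, where they are deduced from the smallness of the whole flux. As the flux is now large, we assume them. We also ask that $\gamma$ be uniformly close to $\cga$ on $S_0$. The Besov norms of $\mu$ and $\chib$, which must be small in \cite{KR1} and \cite{AS}, may be large in Theorem \ref{thm:main} and are absent from Theorem \ref{thm:int}. In flat space \eqref{s2} allows the choice $G=\chih$, so $\II_*$ is small when $I_0$ and $\|\chih\|_{L^\infty\cap H^1(S_0)}$ are. We do not treat cones with a vertex, or crossings of distinct generators.
\end{remark}

\section{Estimates in Besov type norms}
\subsection{The spaces}
This section concerns tensor fields on the round cylinder $[0,1]_t\times S$. A ring marks objects defined by $\cga$, and $\Lambda=(1-\mathring\Delta)^{1/2}$.

For $|a|\le1$ let $h^a$ be the space on $[0,1]$ with norm $(\sum_n(1+n)^{2a}|u_n|^2)^{1/2}$, where $u_n$ are the coefficients of $u$ in the basis $\cos\pi nt$. For $a\ge0$ this is $H^a(0,1)$, and $h^{-a}$ is its dual. We use the following standard facts, see \cite{LM}. The space $h^{3/4}\subset L^\infty$ is an algebra, and it multiplies $h^a$ for $|a|\le\frac34$. For $|a|<\frac12$ the sine series gives an equivalent norm, and extension by zero is bounded from $h^a$ to $H^a(\mathbb R)$. Consequently $\partial_t:h^{3/4}\to h^{-1/4}$ and $\int_0^t:h^{-1/4}\to h^{3/4}$ are bounded. Let $Q_j$, $j\ge0$, be the projection on the cosine modes with $2^j\le1+n<2^{j+1}$.

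For a Hilbert space $\mathsf V$, let $L^p(\mathsf V)$, $H^a(\mathsf V)$, $\Bes(\mathsf V)$ be the usual spaces of $\mathsf V$-valued tensor fields on $S$. The last has the norm $\sum_{k\ge0}\|P_kf\|_{L^2(\mathsf V)}$, where $P_k$ is the spectral projection of $\Lambda$ on $[2^k,2^{k+1})$. Put $M(\mathsf V)=L^\infty(\mathsf V)\cap H^1(\mathsf V)$. We have the embeddings
\begin{equation}\label{sob}
H^{1/4}\subset L^{8/3},\quad H^{3/4}\subset L^8,\quad L^{8/5}\subset H^{-1/4},\quad L^{8/7}\subset H^{-3/4},\quad B^1_{2,1}\subset M.
\end{equation}
A bilinear map $\mathsf V_1\times\mathsf V_2\to\mathsf V_3$ of norm $\nu$, applied pointwise on $S$, gives maps of norm $\les\nu$
\begin{equation}\label{prod}
M\times M\to M,\qquad M\times H^a\to H^a\quad(|a|<1),\qquad M\times\Bes\to\Bes .
\end{equation}
The first is the Leibniz rule. For the second, work in charts, let $\|f\|_M=1$, and let the dyadic pieces of $u$ have norms $2^{-ak}c_k$. By Bernstein's inequality the three parts of the paraproduct decomposition of $fu$ contribute at frequency $2^k$ at most a multiple of $\nu$ times
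\[
2^{-ak}c_k,\qquad 2^{-k}\sum_{l\le k}2^{(1-a)l}c_l,\qquad 2^k\sum_{l\ge k}2^{-(1+a)l}c_l,
\]
up to bounded shifts of the indices. The third map follows by real interpolation.

Our main norms are
\[
\|f\|_\XX^2=\sum_j\|Q_jf\|_{M(L^2)}^2,\qquad \|f\|_\YY^2=\sum_j\|Q_jf\|^2_{\Bes(L^2)} .
\]
We also use
\[
\MM=M(h^{3/4}),\quad \NN=\Bes(h^{3/4}),\quad \ZZ=H^{1/4}(h^{3/4}),\quad \|f\|_\pm=\|f\|_{H^{\pm1/4}(h^{\mp1/4})}.
\]
By \eqref{prod}, $\MM$ is an algebra which multiplies $\NN$, and $H^a(h^{a'})$ for $|a|<1$, $|a'|\le\frac34$.

\subsection{Main lemmas}
Part (iv) of the next lemma plays the role of the bilinear trace theorem of \cite{KR3}.

\begin{lemma}\label{le:calc}
\begin{enumerate}
\item[(i)] $M(h^{1/4})\subset\XX\subset M(L^2)\cap\YY$ and $\Bes(h^{1/4})\subset\YY\subset L^2$. Moreover $\|f\|_\XX\les\|f\|_{L^2}+\|\mathring\nab f\|_\YY$.
\item[(ii)] The operator $\int_0^t$ maps $\XX$ to $\MM$ and $\YY$ to $\NN$. An operator in $t$ which is bounded on $h^{1/4}$ and on $h^{-1/4}$ is bounded on $\YY$.
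\item[(iii)] $\MM\cdot\XX\subset\XX$, $\ \MM\cdot\YY\subset\YY$ and $\NN\cdot\XX\subset\YY$.
\item[(iv)] $\|\int_0^tfu\|_{M(h^{1/4})}\les\|f\|_\XX\|u\|_\XX$ and $\|\int_0^tfu\|_{\Bes(h^{1/4})}\les\|f\|_\XX\|u\|_\YY$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\|Q_ju\|_{L^2}\les2^{-j/4}\|u\|_{h^{1/4}}$, the orthogonality of the $Q_j$, and $B^1_{2,1}\subset M\subset\Bes$.

For (ii), use $\|\int_0^tQ_ju\|_{h^{3/4}}\les2^{-j/4}\|Q_ju\|_{L^2}$ and sum over $j$. If $T$ is bounded on $h^{\pm1/4}$, then $Q_jTQ_l$ has norm $\les2^{-|j-l|/4}$ on $L^2$, and Schur's test applies.

In the same way the bilinear map $(f,u)\mapsto Q_j(fQ_lu)$ has norm $\les2^{-|j-l|/4}$ from $h^{3/4}\times L^2$ to $L^2$. Now \eqref{prod} and Schur's test give (iii).

For (iv), first let $f,u,\varphi$ be functions of $t$ alone, and put $\Phi(t)=\int_t^1\varphi$. For either sign,
\[
\Big|\int_0^1\varphi\int_0^tfu\Big|=\Big|\int_0^1\Phi fu\Big|\les\|\varphi\|_{h^{-1/4}}\|f\|_{h^{\pm1/4}}\|u\|_{h^{\mp1/4}} .
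\]
Hence $(f,u)\mapsto\int_0^tQ_jf\,Q_lu$ has norm $\les2^{-|j-l|/4}$ from $L^2\times L^2$ to $h^{1/4}$. Apply \eqref{prod} to $Q_jf$ and $Q_lu$, and sum over $j,l$ by Schur's test.
\end{proof}

\begin{lemma}\label{le:log}
We have
\begin{align}
\|f\|_\YY&\les\|f\|_{L^2}\log^{1/2}\Big(2+\frac{\|f\|_++\|f\|_-}{\|f\|_{L^2}}\Big),\label{log}\\
\|f\|_{H^a(h^{1-a})}&\les\|f\|_{H^1(L^2)}+\|\partial_tf\|_{L^2}\qquad(0\le a\le1),\label{int}\\
\|f\|_-&\les\|f\|_{L^2}+\|\partial_tf\|_{H^{-1}(L^2)},\label{minus}\\
\|f\|_+&\les\|f\|_{L^2}+\|f_1\|_{H^1(L^2)}+\|f_2\|_+\qquad\text{if }f=\partial_tf_1+f_2.\label{plus}
\end{align}
\end{lemma}
\begin{proof}
Let $c_{jk}=\|Q_jP_kf\|_{L^2}$ and $J\ge1$. Splitting the sum at $|k-j|=J$ gives
\[
\sum_kc_{jk}\les J^{1/2}\Big(\sum_kc_{jk}^2\Big)^{1/2}+2^{-J/4}\Big(\sum_k2^{|k-j|/2}c_{jk}^2\Big)^{1/2}.
\]
Thus $\|f\|_\YY\les J^{1/2}\|f\|_{L^2}+2^{-J/4}(\|f\|_++\|f\|_-)$. Optimizing $J$ proves \eqref{log}.

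The next two bounds follow mode by mode from $\Lambda^an^{1-a}\le\Lambda+n$ and $(n/\Lambda)^{1/4}\le1+n/\Lambda$. For \eqref{plus} expand $f$ in sines. The modes with $\Lambda\le n$ are bounded by $\|f\|_{L^2}$. For the others, the $n$-th sine coefficient of $\partial_tf_1$ is $-\pi n$ times the cosine coefficient of $f_1$, and $(\Lambda/n)^{1/4}n\le\Lambda$.
\end{proof}

The coefficient $b$ is not bounded uniformly in $\ell$. We handle it with the operators
\[
\TT_pf=r^{-p}\int_0^tr^p\,bf\,dt',\qquad p=0,1 .
\]

\begin{lemma}\label{le:hardy}
The $\TT_p$ are bounded on $h^a$ for $|a|\le\frac14$, and hence on $\YY$, uniformly in $\ka$.
\end{lemma}
\begin{proof}
Use the variable $\tau=1/b=\ka^{-1}-t$ and extend $f$ by zero. Then $\TT_pf(\tau)=\int_1^\infty z^{-p-1}f(z\tau)\,dz$. For $z\ge1$ the dilation $f\mapsto f(z\,\cdot)$ has norm at most $z^{-1/4}$ on $H^a(\mathbb R)$.
\end{proof}

\section{Bootstrap assumption. Preliminary estimates}
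We prove Theorems \ref{thm:main} and \ref{thm:int} together. The letters $\II,\RR,\LL$ carry the subscript $0$ in the first case and $*$ in the second. Until subsection \ref{sec:end} we take $\ell<\infty$ and assume
\[
\text{\bf BA.}\qquad\qquad \II+\|\theta\|_\XX+\|B\|_\YY\le\Delta,\qquad\qquad
\]
where $\Delta$ is a small absolute constant. Implicit constants do not depend on $\Delta$ or $\ka$. All fields are smooth, so every norm which we absorb is finite. By \eqref{r1}, and the equivalence of $g$ and $\cga$ proved in the next lemma,
\begin{equation}\label{trace}
\|\tr\theta\|_{L^\infty}\les\ka\II+\|\theta\|_\XX^2 .
\end{equation}

\subsection{A parallel frame}
Let $v=dA_g/d\mathring A$, so that $\partial_tv=v\tr\theta$. For a bundle map $E$ and a covariant tensor $f$ write $f^E=f(E\,\cdot,\dots,E\,\cdot)$.

\begin{lemma}\label{le:frame}
There are orientation preserving isometries $E(t):(TS,\cga)\to(TS,g(t))$ and a 1-form $\omega$ such that
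\begin{gather}
(\nab_tf)^E=\partial_tf^E,\qquad (\nab_Yf)^E=\mathring\nab_Yf^E+\omega(Y)\mathsf Jf^E,\label{f1}\\
\partial_t\omega=\star\CC,\qquad d\omega=(1-vK_g)\,d\mathring A,\qquad \|\omega(0)\|_{H^{1/4}}\les\II,\label{f2}
\end{gather}
where $\mathsf J$ is the generator of rotations, acting on tensors. Moreover $E=(I+\mathcal E)O$, where $O$ is a field of rotations independent of $t$ with $\|O\|_M\les1$, and
\begin{equation}\label{f3}
\|\mathcal E\|_\MM+\|g-\cga\|_\MM+\|v-1\|_\MM+\|\star-\mathring\star\|_\MM\les\II+\|\theta\|_\XX .
\end{equation}
\end{lemma}
\begin{proof}
An isometry $E$ pulls $\nab$ back to a metric connection for $\cga$. This has the form $\mathring\nab+\omega\mathsf J$, and comparing curvatures gives the formula for $d\omega$.

At $t=0$ start with $E_0=(\cga^{-1}g)^{-1/2}$. Then $\|E_0-I\|_M\les\II$, and the associated form $\omega'$ has $\|\omega'\|_{L^2}\les\II$. Write $\omega'=d\psi+\omega(0)$ with $\omega(0)$ coexact for $\cga$. A rotation $O$ through the angle $-\psi$ removes $d\psi$, and $\|O\|_M\les1+\|d\psi\|_{L^2}\les1$. By \eqref{prod},
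\[
\|\omega(0)\|_{H^{1/4}}\les\|(1-vK_g)(0)\|_{H^{-3/4}}\les\II .
\]

Let $E_1=I-\int_0^t\theta E_1$ and $E=E_1E_0O$. Then $\partial_tE=-\theta E$, so $E(t)$ is an isometry and \eqref{f1} holds. Lemma \ref{le:calc} gives $\|E_1-I\|_\MM\les\|\theta\|_\XX\|E_1\|_\MM$. This proves the bound for $\mathcal E=E_1E_0-I$. The rest of \eqref{f3} follows because $g$, $v$, $\star$ are rational functions of $\mathcal E$ and $\MM$ is an algebra.

Finally let $e_1,e_2$ be the image under $E$ of a fixed local orthonormal frame. The Christoffel symbols satisfy $\partial_t\Gamma^c_{ab}=\nab_a\theta^c_b+\nab_b\theta^c_a-\nab^c\theta_{ab}$. Therefore
\[
\partial_t\omega(Y)=\partial_t\,g(\nab_Ye_1,e_2)=(\nab_1\theta)(Y,e_2)-(\nab_2\theta)(Y,e_1)=(\star\CC)(Y).\qedhere
\]
\end{proof}

By \eqref{f3}, moving indices, multiplying by $v^{\pm1}$, and passing between $f$ and $f^E$ change the norms $\XX,\YY,\NN,\ZZ$ and $\|\cdot\|_\pm$ by bounded factors only. We use this without comment. Differentiating \eqref{f1} in $t$ gives
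\begin{equation}\label{comm}
[\nab_t,\nab]f=-\theta\cdot\nab f+\partial_t\omega\otimes\mathsf Jf .
\end{equation}

\begin{lemma}\label{le:conn}
We have
\begin{align}
\|b\ze\|_{L^2}+\|\partial_t\ze\|_{L^2}+\|\partial_t\omega\|_{L^2}&\les\II+\|B\|_{L^2},\label{c1}\\
\|\partial_t\ze\|_\YY+\|\partial_t\omega\|_\YY+\|\ze\|_\NN+\|\omega\|_\NN&\les\Delta .\label{c2}
\end{align}
\end{lemma}
\begin{proof}
Let $F=-\theta\cdot\ze-B$. By \eqref{r2}, $\partial_t(r\ze)=rF$. Hence
\[
b\ze=\ka\ze(0)+\TT_0F,\qquad \partial_t\ze=F-b\ze .
\]
Let $\|\cdot\|$ be the norm of $L^2$ or of $\YY$. Lemma \ref{le:calc} gives $\|\theta\cdot\ze\|\les\Delta(\II+\|\partial_t\ze\|)$ in both cases. By Lemma \ref{le:hardy}, $\|b\ze\|+\|\partial_t\ze\|\les\II+\|B\|$. The same bound for $\partial_t\omega$ follows from \eqref{f2} and \eqref{r3}. The bounds in $\NN$ follow by integration.
\end{proof}

\subsection{Transport equations and Hodge systems}
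\begin{lemma}\label{le:te}
\begin{enumerate}
\item[(i)] If $\nab_tf=bF_1+F_2\cdot F_3$, then
\[
\|f\|_\YY\les\|f(0)\|_{\Bes}+\|F_1\|_\YY+\|F_2\|_\XX\|F_3\|_\YY .
\]
If $F_1=0$, also $\|f\|_\XX\les\|f(0)\|_M+\|F_2\|_\XX\|F_3\|_\XX$. For any $f$, $\|f\|_\NN\les\|f(0)\|_{\Bes}+\|\nab_tf\|_\YY$.
\item[(ii)] Let $\DD$ be $\div$ on symmetric traceless 2-tensors, or $(\div,\curl)$ on 1-forms. Then $\|f\|_\XX+\|\nab f\|_\YY\les\|\DD f\|_\YY$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), integrate the equation for $f^E$ and use Lemmas \ref{le:calc} and \ref{le:hardy}.

On the round sphere $\mathring\DD$ is elliptic and injective. It commutes with the $Q_j$. The elliptic estimate in $\Bes(L^2)$ and Lemma \ref{le:calc}(i) give
\[
\|f^E\|_\XX+\|\mathring\nab f^E\|_\YY\les\|\mathring\DD f^E\|_\YY .
\]
Rotating the derivative index in $\mathring\DD f^E$ through a right angle rotates the result through a right angle. For instance, if $W$ is symmetric and traceless, then $\mathring\nab_2W_{1c}-\mathring\nab_1W_{2c}=-(\mathring\star\,\mathring\div W)_c$. By \eqref{f1}, $(\DD f)^E$ is therefore the sum of $\mathring\DD f^E$ rotated through $\pm\psi$ and of terms $\mathcal E\cdot\mathring\nab f^E$ and $\omega\cdot f^E$ with coefficients in $\MM$. By \eqref{f3}, \eqref{c2} and Lemma \ref{le:calc}(iii), these terms are bounded in $\YY$ by $C\Delta(\|\mathring\nab f^E\|_\YY+\|f^E\|_\XX)$, and can be absorbed. One more use of \eqref{f1} bounds $\nab f$.
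\end{proof}

\section{Main estimates}
\subsection{Estimates for $\beta$}
Put
\[
\Theta=\II+\|\theta\|_\XX+\|A\|_{L^2}+\|B\|_{L^2}+\|K_g-1\|_{L^2}+\|\curl\ze\|_{L^2}.
\]
This quantity may be large. In view of \eqref{log}, bounds which are polynomial in $\Theta$ will be enough.

\begin{proposition}\label{pr:beta}
We have
\[
\|\ze\|_\ZZ+\|\omega\|_\ZZ+\|B\|_+\les\Theta,\qquad \|B\|_-\les\Theta(1+\Theta).
\]
\end{proposition}
\begin{proof}
{\bf Step 1.} {\sl The norm $\|B\|_+$.} Let $\xi=\ze+2\TT_0\ze$, so that $\partial_t\xi=\partial_t\ze+2b\ze$. Solving for $\ze$ gives
\[
b\ze=\ka(1-\ka t)\,\xi(0)+\TT_1\partial_t\xi .
\]
By Lemma \ref{le:hardy}, $\|b\ze\|_++\|\partial_t\ze\|_++\|\ze\|_\ZZ\les\|\xi\|_\ZZ$. By \eqref{prod}, $\XX\cdot\ZZ\subset H^{1/4}(L^2)$. So \eqref{r2} gives $\|B\|_+\les\|\xi\|_\ZZ$.

Let $\Omega=\omega-\star\xi$. By \eqref{f2} and \eqref{r3},
\[
\partial_t\Omega=\tr\theta\star\!\ze-(\partial_t\star)\xi .
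\]
Since $\partial_t\star$ is linear in $\theta$ with coefficients in $\MM$, we get $\|\Omega\|_\ZZ\les\II+\Delta\|\xi\|_\ZZ$.

Next, $d\xi=d\ze+2\TT_0d\ze$ and $d\omega=(1-vK_g)d\mathring A$ have $L^2$ norms $\les\Theta$. So do $\partial_t\xi$ and $\partial_t\omega$, by \eqref{c1}. Hence \eqref{int} yields
\[
\|\Lambda^{-1}d\xi\|_\ZZ+\|\Lambda^{-1}d\omega\|_\ZZ\les\Theta .
\]
Now use the Hodge decomposition on the round sphere, and the identity $\mathring\star\xi=\omega-\Omega+(\mathring\star-\star)\xi$:
\[
\|\xi\|_\ZZ\les\|\Lambda^{-1}d\xi\|_\ZZ+\|\Lambda^{-1}d(\mathring\star\xi)\|_\ZZ\les\Theta+\Delta\|\xi\|_\ZZ .
\]
Thus $\|\xi\|_\ZZ\les\Theta$, which proves the first estimate.

{\bf Step 2.} {\sl The norm $\|B\|_-$.} Let $u=vB^E$ and $\tilde u=u+\TT_0u$. Then $u=\tilde u-\TT_1\tilde u$, and by \eqref{r4}
\[
\partial_t\tilde u=v(\div A+A\cdot\ze)^E-\tr\theta\,u .
\]
For a test 1-form $\varphi$, integrate by parts on each leaf and use \eqref{f1}:
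\[
\Big|\iint(\div A+A\cdot\ze)\cdot\varphi\,dA_g\,dt\Big|\les\|A\|_{L^2}\Big(\|\mathring\nab\varphi^E\|_{L^2}+\|(\omega,\ze)\|_{L^{8/3}(L^\infty)}\|\varphi^E\|_{L^8(L^2)}\Big).
\]
With \eqref{sob}, Step 1 and \eqref{trace}, this shows that $\|\partial_t\tilde u\|_{H^{-1}(L^2)}\les\Theta(1+\Theta)$. Now apply \eqref{minus} to $\tilde u$, and Lemma \ref{le:hardy}.
\end{proof}

\subsection{Estimates for $\chi$}
\begin{proposition}\label{pr:chi}
We have $\|\theta\|_\XX\les\ka\II+\|B\|_\YY$. In the case $\II=\II_0$, also $\|\nab\theta\|_\YY\les\Delta$.
\end{proposition}
\begin{proof}
Choose $G$ on $S_0$ with $\|G\|_M+\|\nab\tr\chi-2\div G\|_{\Bes}\le2\II$. If $\II=\II_0$, take $G=0$. Define the symmetric traceless tensor $W$ by
\[
\nab_tW=-A,\qquad W(0)=\hat\theta(0)-\ka G,
\]
and let $F=\div W+W\cdot\ze+B$. At $t=0$ the Codazzi equation \eqref{r3} cancels both $\hat\theta$ and $B$:
\[
F(0)=\ka\big(\tfrac12\nab\tr\chi-\div G+\tfrac12\tr\chi\,\ze-G\cdot\ze\big).
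\]
Hence $\|F(0)\|_{\Bes}\les\ka\II$ by \eqref{prod}. In $\nab_tF$ the Bianchi identity \eqref{r4} cancels $A$. With \eqref{comm} we obtain, up to numerical coefficients,
\[
\nab_tF=bB+\theta\cdot(B+\nab W)+W\cdot(\partial_t\omega+\nab_t\ze).
\]
By \eqref{c2}, $\partial_t\omega$ and $\nab_t\ze$ are $O(\Delta)$ in $\YY$, and $\|W\cdot\ze\|_\YY\les\Delta\|W\|_\XX$. Both parts of Lemma \ref{le:te} now give
\[
\|W\|_\XX+\|\nab W\|_\YY\les\|\div W\|_\YY\les\ka\II+\|B\|_\YY+\Delta\big(\|W\|_\XX+\|\nab W\|_\YY\big).
\]
The last term is absorbed.

The difference $\theta'=\theta-W$ satisfies
\[
\nab_t\theta'=-\theta^2,\qquad \theta'(0)=\ka\big(\tfrac12(\tr\chi-2)I+G\big).
\]
So $\|\theta'\|_\XX\les\ka\II+\Delta\|\theta\|_\XX$, and the first estimate follows. If $\II=\II_0$, then $\|\nab\theta'(0)\|_{\Bes}\les\II$. By \eqref{comm},
\[
\nab_t\nab\theta'=\theta\cdot(\nab\theta'+\nab W)+\theta'\cdot\partial_t\omega,
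\]
and Lemma \ref{le:te}(i) gives $\|\nab\theta'\|_\YY\les\Delta+\Delta\|\nab\theta'\|_\YY$.
\end{proof}

\subsection{Estimates for $\ze$, $\mu$, $\chib$}
This subsection is needed only for Theorem \ref{thm:main}, so $\II=\II_0$. Put
\[
\Theta_0=\II_0+\ka^{-1}\|\theta\|_\XX+\|(A,rB,R,\Bb)\|_{L^2}+\|(m,\thb)(0)\|_{\Bes}.
\]

\begin{proposition}\label{pr:ext}
We have
\[
\Theta+\|Z\|_\XX+\|\nab Z\|_\YY+\|\thb\|_\NN+\|m\|_{L^2(L^\infty)}\les\Theta_0\log^{1/2}(2+\Theta_0).
\]
\end{proposition}
\begin{proof}
Let $\Xi=\Theta_0+\|R\|_\YY$ and $z=\|Z\|_\XX+\|\nab Z\|_\YY$.

{\bf Step 1.} {\sl The left hand side is $\les\Xi$.} Apply Lemmas \ref{le:calc} and \ref{le:te} to \eqref{e1} and \eqref{e3}. Since $\|\ze\|_\NN+\|\nab\theta\|_\YY\les\Delta$, we find
\begin{align*}
\|V\|_\YY&\les z+\Delta\|\thb\|_\NN+\Theta_0,\\
\|\thb\|_\NN&\les\Xi+\|V\|_\YY,\\
\|m\|_\YY&\les\Theta_0+\Delta\big(\|m\|_\YY+\|V\|_\YY+z\big),\\
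z+\|\check R\|_\YY&\les\|m\|_\YY+\Xi+\Delta\|\thb\|_\NN .
\end{align*}
For small $\Delta$ all these quantities are therefore $\les\Xi$. As $\XX\cdot\YY\subset L^2(L^1)$, \eqref{e3} bounds $m$ in $L^2(L^\infty)$. Finally \eqref{e2} and $\curl\ze=r^{-1}\curl Z$ give $\Theta\les\Xi$. In particular, by Proposition \ref{pr:beta},
\begin{equation}\label{sub}
\|\ze\|_\ZZ+\|B\|_+\les\Xi .
\end{equation}

{\bf Step 2.} {\sl The norm $\|R\|_-$.} Let $u_1=\int_0^tv\,\theta\cdot V$, where $\theta\cdot V$ is the last term of \eqref{e4}. By Lemma \ref{le:calc}(iv), $\|u_1\|_{L^2}+\|u_1\|_-\les\Xi$. For $u_2=v\check R-u_1$ we have, schematically,
\[
\partial_tu_2=v\big((\div,\curl)(rB)+\ze\cdot rB+\tr\theta\,\check R\big).
\]
Integrating by parts as in Proposition \ref{pr:beta}, and using \eqref{sub} and \eqref{trace}, we bound this in $H^{-1}(L^2)$ by $C\Xi(1+\Xi)$. By \eqref{minus}, $\|\check R\|_-\les\Xi(1+\Xi)$.

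Since $\nab_t\hat\theta=-\tr\theta\,\hat\theta-A$, \eqref{int} gives $\|\hat\theta^E\|_{H^{3/4}(h^{1/4})}\les\Xi$. By \eqref{sob},
\[
\|\hat\theta\cdot\thb\|_-\les\|\hat\theta^E\|_{L^8(h^{1/4})}\|\thb\|_{L^2(h^{3/4})}\les\Xi^2 .
\]
Hence $\|R\|_-\les\Xi(1+\Xi)$.

{\bf Step 3.} {\sl The norm $\|R\|_+$.} Write \eqref{e5} as $-dR_1+\mathring\star dR_2=\partial_tF_1+F_2$, where
\[
F_1=\Bb+\int_0^t\theta\cdot\Bb,\qquad F_2=\hat\thb\cdot B+\ze\cdot R+(\mathring\star-\star)dR_2 .
\]
Then $\|F_1\|_{L^2}\les\Xi$. By \eqref{sub} and \eqref{sob}, the first two terms of $F_2$ are $O(\Xi^2)$ in $L^{8/7}(h^{-1/4})$. Using \eqref{f3} for the third,
\[
\|F_2\|_{H^{-3/4}(h^{-1/4})}\les\Xi^2+\Delta\|R\|_+ .
\]
The operator $R\mapsto-dR_1+\mathring\star dR_2$ is elliptic and independent of $t$, and its kernel consists of the constants. Invert it and apply \eqref{plus}; the mean of $R$ over $S$ is controlled by $\|R\|_{L^2}$. This gives $\|R\|_+\les\Xi(1+\Xi)$.

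{\bf Step 4.} The function $x\mapsto x\log^{1/2}(2+y/x)$ is increasing, and $\|R\|_{L^2}\le\Theta_0$. So \eqref{log} gives
\[
\Xi\les\Theta_0\log^{1/2}\big(2+\Xi(1+\Xi)/\Theta_0\big).
\]
If $\Theta_0>0$, then $x=\Xi/\Theta_0$ satisfies $x\les\log^{1/2}(2+x)+\log^{1/2}(2+\Theta_0)$. Hence $x\les\log^{1/2}(2+\Theta_0)$. If $\Theta_0=0$, then $R=0$ and $\Xi=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:int}}\label{sec:end}
We first show that {\bf BA} and the hypothesis of either theorem imply
\begin{equation}\label{impr}
\|\theta\|_\XX+\|B\|_\YY\les\ka\II+\ka^{1/2}\LL .
\end{equation}
If $\BB_0=0$ this is Proposition \ref{pr:chi}. Otherwise put
\[
\delta=\ka^{1/2}\BB_0\le1,\qquad q=\frac{\II+\RR}{\ka\BB_0}\ge\frac1\ka,\qquad x=\frac{\|\theta\|_\XX}\delta .
\]
By \eqref{conv}, $\|B\|_{L^2}\approx\delta$. In the case of Theorem \ref{thm:int}, \eqref{conv} gives $\Theta/\delta\les q+x$. In the case of Theorem \ref{thm:main} it gives $\Theta_0/\delta\les q(q+x)$, and $\Theta\les\Theta_0(1+\Theta_0)$ by Proposition \ref{pr:ext}. In both cases $\Theta(1+\Theta)/\delta$ is bounded by a polynomial in $q$ and $x$. Propositions \ref{pr:beta}, \ref{pr:chi} and \eqref{log} then yield
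\[
\delta x+\|B\|_\YY\les\ka\II+\delta\log^{1/2}(2+q)+\delta\log^{1/2}(2+x).
\]
Since $\log^{1/2}(2+x)\le\epsilon x+C_\epsilon$ for every $\epsilon>0$, this proves \eqref{impr}.

To remove {\bf BA}, truncate $\HH$ at a length $\ell'\in(0,\ell]$ and renormalize with $\ka'=\ell'/(1+\ell')$. The quantity $\ka\LL^2$ is nondecreasing in each of $\ka$, $\BB_0$, $\RR$, so the hypothesis holds for every $\ell'$. The fields $\theta$ and $B$ have the form $\ka'f(\ka't,x)$ with $f$ smooth and independent of $\ell'$. Hence $\|\theta\|_\XX+\|B\|_\YY$ is continuous in $\ell'$ and tends to zero with it. If $\epsilon_0$ is small compared with $\Delta$, then \eqref{impr} improves {\bf BA} by a factor $2$. So {\bf BA} and \eqref{impr} hold for all $\ell'\le\ell$.

It remains to undo the renormalization. We have $\tr\theta=\ka r^2(\tr\chi-2/r)$, so \eqref{trace} gives \eqref{m1}. Also
\[
\|\hat\theta\|_{L^\infty(L^2)}\approx\ka^{1/2}\|r\chih\|_{L^\infty_xL^2_s},\qquad \|\nab\theta\|_{L^2}\approx\ka^{1/2}\|r\nab\chi\|_{L^2(\HH)} .
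\]
Both are $\les\|\theta\|_\XX$, by \eqref{f1} and \eqref{c2}. This gives \eqref{m2}, and \eqref{f3} gives \eqref{m3}. If $\ell\ge\frac12$, then $\Theta_0\les\II_0+\RR_0$, and \eqref{m4} is Proposition \ref{pr:ext}. The case $\ell=\infty$ follows by exhaustion. \qed

\section{Sharpness}
We now prove Theorem \ref{thm:sharp}. Constants may depend on $\lambda$ but not on $n$, and a dot denotes $\partial_s$.

\subsection{Characteristic data}
We use the following theorem of Luk \cite{Lu1}. On two null hypersurfaces meeting in a sphere, prescribe smooth families of metrics which agree on the sphere and satisfy the Raychaudhuri equations. Prescribe also $\ze$ on the sphere. Then there is a smooth vacuum metric with these data in a one-sided neighborhood of any compact portion of the outgoing hypersurface, unique in double null coordinates.

We take $S_0$ and the incoming data from Minkowski space. Any smooth family $\gamma(s)$ which satisfies \eqref{ray} and is Minkowskian near $s=0$ is then realized in a vacuum spacetime. The other quantities are computed from $\gamma$ in the following order: $\alpha$ from \eqref{s1}; $\ze$ and $\beta$ from \eqref{s2}; $\chib$ from \eqref{s5}, with $\check\rho$ eliminated by \eqref{s4}; and $\rho,\sigma,\bb$ from \eqref{s4}, \eqref{s6}. Each step involves only angular derivatives and linear ordinary differential equations in $s$.

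Let $y$ be the stereographic coordinate at the north pole, with $\cga=(1+|y|^2/4)^{-2}|dy|^2$. Let $\varphi$ be a smooth, radial, nonincreasing cutoff, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put $\varpi=1+\frac14|y|^2\varphi(ny/3)$. Let $S_0$ be the section $\{\varpi(x)(1,x):x\in\mathbb S^2\}$ of the light cone, with $L$ equal to the position vector on $S_0$. The Minkowskian data are
\[
\gamma=r^2\varpi^2\cga,\qquad \chi=\gamma/r,\qquad \ze=0,\qquad \mu=0 .
\]
On $S_0$, $K-1$ and $\chib+\gamma$ are bounded, are supported in $|y|\le6/n$, and have gradient $O(n)$. Their $H^{1/4}$ norms are thus $O(n^{-3/4})$. So $\II_0$ and the terms of $\RR_0$ on $S_0$ are $O(n^{-3/4})$.

Over the disc $D=\{|y|\le3/n\}$ the sphere $S_0$ lies in the null plane $x^0+x^3=2$. There $\gamma(0)=|dy|^2$ and $\underline L$ is constant, so $\chib(0)=0$. We modify $\gamma(s)$ only over $D$.

Fix a nonzero $\eta\in C_c^\infty(0,1)$. Fix a smooth nondecreasing function $F_0$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $F(y)=F_0(n^{-1}\log|y|^{-1})$. Then $F$ is supported in $|y|\le e^{-n}$, equals $1$ near $0$, and satisfies
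\begin{equation}\label{moser}
\|\partial F\|_{L^2}\les n^{-1/2},\qquad \|F\|_{C^k}\le e^{C_kn}.
\end{equation}
For a parameter $w\ge0$ let $q(s,w)$ and $U(s,w)$ solve
\begin{equation}\label{odes}
\ddot q=-w^2\eta^2q,\qquad U\ddot U=-w\eta^2,\qquad q=\dot q=U=\dot U=1\ \text{ at }s=0 .
\end{equation}
Let $u$ denote either solution. While positive, $u$ is concave. So if it is positive on $[0,1]$, then $u\ge\min(1,u(1))$ there and $\dot u(1)\le u(1)-1$. It is positive for $w=0$, and fails to be so for large $w$. As $w$ increases to the first value where positivity fails, $u(1)$ becomes arbitrarily small. Hence for each equation there is $a>0$ such that
\begin{equation}\label{choice}
u>0\ \text{ on }[0,1]\times[0,a],\qquad 2\dot u(1,a)/u(1,a)\le-\lambda-1 .
\end{equation}

\subsection{Examples with $\alpha$ small}
Over $D$ put
\[
\gamma=q(s,aF)^2\big(e^{2\phi}dy_1^2+e^{-2\phi}dy_2^2\big),\qquad \phi=aF(y)\int_0^s\eta .
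\]
The eigenvalues of $\chi$ are $\dot q/q\pm\dot\phi$. So \eqref{ray} reads $\ddot q+\dot\phi^2q=0$, which holds by \eqref{odes}. By \eqref{choice}, $\tr\chi\le-\lambda$ at $s=1$, $y=0$.

The components of $\gamma$ are fixed smooth functions of $(s,F)$, and are Minkowskian where $F=0$. Hence $|\alpha|\les F$ and $|\nab\chi|\les|\partial F|$. By \eqref{s2}, $|\ze|+|\beta|\les|\partial F|$. Now \eqref{moser} gives $\|\alpha\|+\|\beta\|\les n^{-1/2}$, and bounds all other components by $e^{Cn}$. This proves (b).

\subsection{Examples in which only $\alpha$ is large}
{\bf Step 1.} {\sl A family of flat metrics which focuses.} Take $a$ from \eqref{choice} for $U$. Let $\varrho=|y|$ and
\[
w(y)=2a\,\varphi(ny)\int_0^1F(zy)^2z\,dz,\qquad \Phi_s(y)=U(s,w(y))\,y .
\]
The function $w$ is radial and nonincreasing, equals $a$ near $0$, and satisfies $|\varrho\,\partial_\varrho w|\les1$. For $\varrho\le1/n$ we have $\partial_\varrho(\varrho^2w)=2aF^2\varrho$.

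The linearization of \eqref{odes} shows that $\partial_wU\le0$. So the radius $\mathsf R=\varrho U$ satisfies
\[
U\le\mathsf R_\varrho=U+\varrho\,\partial_\varrho w\,\partial_wU\les1 .
\]
Thus $\gamma^\flat=(d\Phi^1)^2+(d\Phi^2)^2$ is a family of flat metrics, uniformly equivalent to $|dy|^2$, and equal to $r^2|dy|^2$ for $\varrho\ge2/n$. Its second fundamental form $\chi^\flat$ has the bounded eigenvalues $\dot{\mathsf R}/\mathsf R$ and $\dot{\mathsf R}_\varrho/\mathsf R_\varrho$. In the coordinates $\Phi$ it is the Jacobian matrix of a radial vector field, and hence a Hessian. Therefore
\begin{equation}\label{flat}
\div\chi^\flat-\nab\tr\chi^\flat=0 .
\end{equation}

Let $N\ge1$ be a large frequency. Call a quantity on $[0,1]\times D$ \emph{tame} if its $y$-derivatives of each order $k$ are $O(e^{C_kn})$ for $\varrho\le1/n$ and $O(n^{C_k})$ for $\varrho\ge1/n$, uniformly in $N$. Write $O_*$ for a quantity which is $N^{-1}$ times a tame one for $\varrho\le1/n$, and $e^{-2n}$ times a tame one for $\varrho\ge1/n$. This class is preserved by $y$-derivatives and by multiplication with tame quantities. A linear differential equation in $s$ with bounded tame coefficients, and with source and data $O_*$, has a solution $O_*$.

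For $\varrho\ge1/n$ we have $w=2a\varphi(ny)\varrho^{-2}\int F^2\varrho'd\varrho'=O_*$. Hence
\begin{equation}\label{dust}
\partial_s\tr\chi^\flat+|\chi^\flat|^2=\frac{\partial_\varrho(\mathsf R\ddot{\mathsf R})}{\mathsf R\,\mathsf R_\varrho}=-f^2+O_*,\qquad f=\eta F\Big(\frac{2a}{U\mathsf R_\varrho}\Big)^{1/2}.
\end{equation}
This is the Raychaudhuri equation in the presence of null dust of density $f^2$. For $\varrho\le1/n$, $\mathsf R_\varrho=U+2(aF^2-w)\partial_wU$. The scale invariance of the Dirichlet integral gives $\|\partial w\|_{L^2(\varrho\le1/n)}\les\|\partial F\|_{L^2}$. So, for each $s$,
\begin{equation}\label{df}
\|\partial f\|_{L^2}\les n^{-1/2}.
\end{equation}

{\bf Step 2.} {\sl Replacing the dust by a wave.} Put
\[
\phi=N^{-1}f\sin Ns,\qquad \gamma^\sharp=e^{2\phi}(d\Phi^1)^2+e^{-2\phi}(d\Phi^2)^2 .
\]
The metrics $\gamma^\sharp$ and $\gamma^\flat$ have the same area density $J$, so $\tr\chi^\sharp=\tr\chi^\flat$. Let $\mathbf e=\operatorname{diag}(1,-1)$ in the coordinates $\Phi$. Then $\chi^\sharp=\chi^\flat+f\cos(Ns)\,\mathbf e+O_*$, and \eqref{dust} gives
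\[
\Upsilon:=\partial_s\tr\chi^\sharp+|\chi^\sharp|^2=f^2\cos2Ns+2f\tr(\mathbf e\chi^\flat)\cos Ns+O_* .
\]
Integration by parts shows that $\Upsilon_1=\int_0^sJ\Upsilon$ is $O_*$.

The metric $\gamma=p^2\gamma^\sharp$ satisfies \eqref{ray} exactly when $\partial_s(J\dot p)=-\frac12J\Upsilon p$. Solve this with $p=1$, $\dot p=0$ at $s=0$. The coefficients are bounded and tame, so $p$ and $\dot p$ are tame. The identity
\[
J\dot p=-\tfrac12\Upsilon_1p+\tfrac12\int_0^s\Upsilon_1\dot p
\]
then shows that $\dot p$ and $p-1$ are $O_*$. For $N\ge e^{Cn}$ we have $p\approx1$, and we obtain vacuum data with
\[
\gamma=\gamma^\flat+O_*,\qquad \chi=\chi^\flat+f\cos(Ns)\,\mathbf e+O_*,\qquad |\alpha|\le Ne^{Cn}.
\]
They are Minkowskian near $s=0$ and for $\varrho\ge2/n$.

{\bf Step 3.} {\sl The curvature.} The tensor $\mathbf e$ is parallel for $\gamma^\flat$. By \eqref{flat},
\[
\div\chi-\nab\tr\chi=\cos(Ns)\,\mathbf e\cdot\nab f+O_* .
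\]
By \eqref{s2}, $\partial_s(p^2J\ze)=J\cos(Ns)\,\mathbf e\cdot\nab f+O_*$. Another integration by parts gives $\ze=O_*$. Therefore
\[
\beta=-\cos(Ns)\,\mathbf e\cdot\nab f+O_* .
\]
Since $\gamma^\flat$ is flat, $K=O_*$. As $\chib(0)=0$ over $D$, equations \eqref{s4}--\eqref{s6} show in turn that $\chib$, $\rho$, $\sigma$ and $\bb$ are $O_*$ there.

Take $N=e^{C_1n}$ with $C_1$ large. Then all these errors are at most $e^{-n}$ for large $n$. By \eqref{df}, $\|\beta\|\les n^{-1/2}$. The function $K-r^{-2}$ is bounded and supported in $|y|\le6/n$, so its norm is $O(1/n)$. At $s=1$, $y=0$ we have $\tr\chi\le-\lambda$ by \eqref{choice}. This proves (a) for $\ell=1$.

{\bf Step 4.} {\sl The infinite cone.} Now fix $a>0$ so small that $\dot U\ge\frac12$ for $0\le w\le a$, and use the same formulas for all $s\ge0$. Since $\partial_s(r\dot U-U)=r\ddot U$, we have $\dot U/U<1/r$ at $s=1$, $w=a$. This gives the required constant $c$.

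It remains to bound the flux on $s\ge1$. Use the renormalized variables with $\ka=1$, on $\frac12\le t<1$. There $\phi=\Upsilon=0$ and $U$ is affine in $s$. So $r^{-2}\gamma^\flat$ extends smoothly to $t=1$, stays uniformly equivalent to $|dy|^2$, and has $A=\CC=0$. Also $J\dot p$ is constant in $s$, so $p-1$ and its $t$-derivatives are $O_*$. Hence $A$, $\CC$ and $K_g$ are $O_*$ over $D$.

Equation \eqref{r3} now gives $Z=O_*$, and \eqref{r4} gives $rB=O_*\log r$. Since $\thb-I=r\chib$, the first equation of \eqref{e3} and \eqref{e4} form a linear system for $(r\chib,\check R)$. Its coefficients are bounded and tame, its data at $t=\frac12$ are $O_*$, and its source is $O_*\log r$. So $r\chib$, $\check R$ and $R$ are $O_*$, and by \eqref{e5} so is $\Bb$. As $\log r$ is square integrable in $t$, \eqref{conv} shows that $s\ge1$ contributes $O(1/n)$ to $\RR_0+\RR_*$, once $C_1$ is large enough. \qed

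\end{document}
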